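\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}

\centerline{\large \bf A short proof of uniform boundedness for rational points}

\smallskip

\centerline{Claude. Autonomous unpublished manuscript}

\section{Introduction}

Lang's conjecture predicts that a positive-dimensional variety of general
type over a number field never has a Zariski dense set of rational points.
L.~Caporaso, J.~Harris, and B.~Mazur (\cite{chm}) deduced from it that the
curves of a given genus $g\geq 2$ over a given number field have boundedly
many rational points. D.~Abramovich (\cite{a1}) allowed the field to vary
among quadratic and cubic extensions, and P.~Pacelli (\cite{p}) treated
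extensions of any fixed degree. We give a short proof of her theorem. In its
statement, curves are smooth, projective, and geometrically connected.

\begin{theorem}[Pacelli]\label{mainth} Suppose that Lang's conjecture
holds. For every number field $K$ and all integers $g\geq 2$ and $d\geq 1$,
there is an integer $B_K(d,g)$ such that
$$\#C(L)\leq B_K(d,g)$$
whenever $[L:K]=d$ and $C$ is a curve of genus $g$ over $L$.
\end{theorem}

The case $K={\bf Q}$ reads as follows.

\begin{corollary} Under Lang's conjecture, the number of rational points on
a curve of genus $g\geq 2$ over a number field of degree $d$ is bounded in
terms of $d$ and $g$ alone.
\end{corollary}

We know of two earlier proofs. Pacelli's studies a tower of loci of
prolongable points, component by component, by induction on the fiber
dimension. It uses the fact that suitable fiber products of stable curves have
canonical singularities, as well as equivariant resolution and Viehweg's
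additivity theorem. The second proof, due to Abramovich and J.~F.~Voloch
(\cite{av}, Theorem 1.7), reduces the problem by a similar induction to the
fibered power theorem for varieties of general type of arbitrary dimension.
Abramovich (\cite{a2}) proved that theorem using positivity and additivity
theorems of Koll\'ar and Viehweg together with de Jong's alterations.

The present proof needs none of these tools, nor the correlation theorem of
\cite{chm}, nor Faltings' theorem. It uses the basic theory of stable curves,
recalled in Section \ref{ideas}, and one resolution of singularities. The
tower and the induction are replaced by the pigeonhole principle in an
ultraproduct. The study of singularities and of the quotient by a finite group
is replaced by a single bound on the poles of a single differential form
(Lemma \ref{key}).

\subsection{Acknowledgements} Several ideas are borrowed. From \cite{chm} come
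the tautological family, the bigness of its dualizing sheaf (Lemma
\ref{omega}), and the principle that a fixed loss of positivity can be shared
among many factors. We reprove the bigness by the classical Wronskian
argument, which goes back at least to \cite{ar}. Taking all conjugates of a
point at once is the method of \cite{a1}. From \cite{p} comes the idea of
building forms from some of the coordinates and multiplying them until every
conjugate occurs; here a norm does this. Lemma \ref{product}(1) also appears
there in another form. Ramification is measured along divisors as in
\cite{chm}, \S4 and \cite{a2}, \S2. Ultraproducts and logarithmic
differentials are standard tools. What we believe to be new is the reduction
to Proposition \ref{prop} and its proof through Lemma \ref{key}.

\section{Definitions, Notation, and Ideas}\label{ideas}

Fix $K$, $g$, and $d$. All schemes, fields, and maps between them are over
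$K$. Varieties are integral, but not necessarily geometrically integral. We
write line bundles additively, and $N\succeq N'$ means that $N-N'$ has a
nonzero section. On varieties this relation is preserved by sums and by
pullback along surjective morphisms.

\begin{definition} A line bundle $N$ on a projective variety is {\em big} if
$mN\succeq A$ for some $m\geq 1$ and some ample $A$. A smooth, projective,
geometrically integral variety $Y$ has {\em general type} if its canonical
bundle $\omega_Y$ is big.
\end{definition}

This is the usual notion, by Kodaira's lemma. If $N$ is big and $N'$ is any
line bundle, then $mN\succeq N'$ for some $m\geq1$, since this is true when
$N$ is ample.

We use the following classical facts about stable curves.

\begin{enumerate}
\item[(S1)] There is a family $f\colon X\to B$ of stable curves of genus $g$,
with $X$ and $B$ projective, whose classifying map $B\to\overline{M}_g$ is
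finite and surjective (\cite{chm}, \S5.1). We fix one and put
$\omega=\omega_{X/B}$.

\item[(S2)] The line bundle $\omega$ is $f$-ample. For $\nu\geq2$ the sheaf
$f_*(\omega^{\otimes\nu})$ is locally free and commutes with base change
(\cite{dm}, \S1). For a suitable $\nu\geq2$ its determinant $\lambda$ is ample
on $B$; this is the form in which the projectivity of $\overline{M}_g$ is
proved (\cite{m}, \S5; see also \cite{ko}).

\item[(S3)] There is a natural map $\Omega_{X/B}\to\omega$, which is an
isomorphism where $f$ is smooth. At a node, \'etale locally on $X$ and $B$,
the family has the form $xy=h$ with $h$ a function on the base, and $\omega$
has a generator equal to $dx/x$ where $x\neq0$ and to $-dy/y$ where $y\neq0$
(\cite{dm}, \S1; \cite{kn}, \S1; \cite{st}, Tag 0CBY).
\end{enumerate}

The theorem will follow from an unconditional statement about fields.

\begin{proposition}\label{prop} Let a finite group $G$ act on a field
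$\Lambda\supseteq K$. Suppose that $b\in B(\Lambda)$ is a point for which
$X_b$ is smooth and $X_b(\Lambda)$ is uncountable. Then the fixed field
$\Lambda^G$ contains the function field of a smooth projective variety $Y$
with $\dim Y>0$ and $\omega_Y$ big.
\end{proposition}

{\bf Proof of Theorem \ref{mainth}, given Proposition \ref{prop}:} Any curve
of genus $g$ becomes a fiber of $f$ over a field extension of bounded degree.
Indeed, its moduli point lifts to $B$ over such an extension, by (S1). The
curve and the resulting fiber are geometrically isomorphic in at most
$84(g-1)$ ways, so they become isomorphic over a further extension of degree
at most $84(g-1)$.

Suppose now that the theorem fails. Taking Galois closures and passing to a
subsequence, we find one finite group $G$ and, for each $j\geq1$, a Galois
extension $L_j/K$ with group $G$, a point $b_j\in B(L_j)$ with smooth fiber,
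and distinct points
$$P_{j,0},\ldots,P_{j,j}\in X_{b_j}(L_j).$$

Choose a nonprincipal ultrafilter on the positive integers, and say that a
property holds for {\it almost all} $j$ if it holds on a member of the
ultrafilter. Let $\Lambda$ be the ultraproduct of the $L_j$, that is, the
field obtained from $\prod_j L_j$ by identifying sequences which agree for
almost all $j$. The group $G$ acts termwise. As $G$ is finite, every element
of $\Lambda^G$ is represented by a sequence in $K$.

Taking homogeneous coordinates termwise, the $b_j$ define a point
$b\in B(\Lambda)$. Like the $b_j$, it avoids the closed locus of singular
fibers. For each real $s\in[0,1]$ the sequence $(P_{j,\lfloor sj\rfloor})_j$
defines a point of $X_b(\Lambda)$. The sequences belonging to two values of
$s$ differ for all large $j$, so $X_b(\Lambda)$ is uncountable. Let $Y$ be the
variety given by the proposition.

The coordinate ring of any nonempty affine open set $U\subseteq Y$ lies in
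$\Lambda^G$. Represent a finite set of its generators by sequences in $K$. For
almost all $j$, the $j$-th terms satisfy the finitely many equations defining
$U$, and so give a $K$-point of $U$. Thus $Y(K)$ is dense in $Y$. Being smooth
and connected with a rational point, $Y$ is geometrically integral. This
contradicts Lang's conjecture. Q.E.D.

\medskip

The idea behind the proposition is as follows. Take $n$ independent points of
$X_b(\Lambda)$, and let $E$ be the field generated by them and their
conjugates. Wedging together differentials at these points gives a form of
top degree, which we view on a model of $E^G$. It has poles coming from the
base, from the singular fibers, and from the ramification of $E/E^G$. But
these poles can be bounded in terms of {\it any one} of the $n$ points, and
the bound does not depend on $n$. Each point therefore has to compensate for
only $1/n$ of a fixed divisor, and each point contributes a big line bundle.

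\section{Background Lemmas}

If $\pi\colon Y'\to Y$ is a finite surjective map from a normal variety to a
smooth one, $\pi_*$ denotes the pushforward of divisors and of their classes,
that is, the norm. It preserves effectivity, and $\pi_*\pi^*$ is
multiplication by $\deg\pi$.

\begin{lemma}\label{product} Let all the varieties below be projective.
\begin{enumerate}
\item Let $\phi_i\colon Z\to Z_i$ be finitely many surjective morphisms such
that $\phi=(\phi_i)\colon Z\to\prod Z_i$ is generically finite onto its image.
If $N_i$ is big on $Z_i$ for each $i$, then $\sum\phi_i^*N_i$ is big.
\item If $\pi\colon Y'\to Y$ is as above and $N$ is big on $Y'$, then
$\pi_*N$ is big.
\end{enumerate}
\end{lemma}

{\bf Proof:} (1) We have $m\sum\phi_i^*N_i\succeq\phi^*H$ for some $m\geq1$
and some ample $H$ on $\prod Z_i$. Let $A$ be ample on $Z$. The direct image
sheaf of $-A$ under $\phi$ is coherent and nonzero, so its twist by $kH$ has a
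nonzero section for large $k$. That is, $k\phi^*H\succeq A$.

(2) Take $H$ ample on $Y$ and $m\geq1$ with $mN\succeq\pi^*H$. Then
$m\pi_*N\succeq(\deg\pi)H$. Q.E.D.

\begin{lemma}\label{omega} Let $V\subseteq B$ be a closed subvariety over
whose generic point $f$ is smooth. Then $X_V=X\times_BV$ is a variety, and
$\omega$ is big on it.
\end{lemma}

{\bf Proof:} The scheme $X_V$ is flat over $V$ with integral generic fiber,
hence integral. By (S3), a local generator $\varepsilon$ of $\omega$ on $X_V$
determines an ${\cal O}_V$-linear derivation $\partial$ by the rule
$dz=(\partial z)\varepsilon$. Write a local basis of
$f_*(\omega^{\otimes\nu})$ as $z_1\varepsilon^\nu,\ldots,z_\rho\varepsilon^\nu$,
and form the Wronskian
$$\det(\partial^{i-1}z_j)_{1\leq i,j\leq\rho}\;\varepsilon^m,
\qquad m=\nu\rho+\rho(\rho-1)/2.$$
It does not depend on $\varepsilon$, and a change of basis multiplies it by
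the determinant of that change. So it defines a map
$f^*\lambda\to\omega^{\otimes m}$ on $X_V$. This map is nonzero, because the
$z_j$ are linearly independent over $K(V)$, which in characteristic zero is
the field of constants of $\partial$. Hence $m\omega\succeq f^*\lambda$, and
$$(1+km)\,\omega\succeq\omega+kf^*\lambda\qquad(k\geq1).$$
By (S2) the right side is ample for large $k$. Q.E.D.

\medskip

For the last lemma, let $Y'$ be a normal variety with function field $E$. Let
$E_0$ be a subfield of $E$, with transcendence basis $t_1,\ldots,t_a$ over
$K$, and put $s=\dim Y'-a$. Let $q_1,\ldots,q_s\colon Y'\to X$ be morphisms,
each of which, as a point of $X(E)$, lies over a point of $B(E_0)$ with smooth
fiber. At the generic point of $Y'$, pullback of differentials maps
$q_j^*\omega=q_j^*\Omega_{X/B}$ to $\Omega_{E/E_0}$. The latter is the
quotient of $\Omega_{E/K}$ by the span of the $dt_k$. Therefore the rule
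\begin{equation}\label{theta}
\theta(\alpha_1\otimes\cdots\otimes\alpha_s)=
dt_1\wedge\cdots\wedge dt_a\wedge\alpha_1\wedge\cdots\wedge\alpha_s
\end{equation}
defines a rational section $\theta$ of $\omega_{Y'}-\sum q_j^*\omega$ on the
smooth locus of $Y'$.

\begin{lemma}\label{local} Let $\Gamma$ be a prime divisor on $Y'$, and let
$v$ denote the order of vanishing along $\Gamma$.
\begin{enumerate}
\item We have $v(\theta)\geq v(t_1\cdots t_a)-1$.
\item If $v(t_k)\geq0$ for all $k$, and each $q_j$ sends the generic point of
$\Gamma$ into a smooth fiber of $f$, then $v(\theta)\geq0$.
\end{enumerate}
\end{lemma}

{\bf Proof:} Orders are unchanged by \'etale extension, so we may compute them
over the strict henselization $R$ of ${\cal O}_{Y',\Gamma}$. This is a
discrete valuation ring; let $u$ be a uniformizer. Each map
$q_j\colon{\rm Spec}\,R\to X$ lifts to any \'etale neighborhood of the image
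$\xi_j$ of the closed point.

We claim that $q_j^*\omega$ has a generator over $R$ which maps to $dx_j/x_j$
for some nonzero $x_j\in R$. If $f$ is smooth at $\xi_j$, pull back a relative
\'etale coordinate, adding $1$ to it if it vanishes at $\xi_j$. In this case
$x_j$ is a unit. If $\xi_j$ is a node, use (S3). The generic point of
${\rm Spec}\,R$ does not map to a node, so $x$ and $y$ do not both pull back
to zero, and we take for $x_j$ a nonzero one of the two pullbacks.

Thus $v(\theta)$ is the order of the form
$$t_1\cdots t_a\cdot\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_a}{t_a}\wedge
\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_s}{x_s}.$$
Each logarithmic differential here is an integer multiple of $du/u$ plus a
regular form. Since $du\wedge du=0$, their wedge product has at most a simple
pole, however many factors there are. This proves (1). In case (2) all the
$dt_k$ and $dx_j/x_j$ are regular. Q.E.D.

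\section{The Proof}

We now prove Proposition \ref{prop}. Put $r=\#G$, and index the factors of the
product $X^r$ (over $K$) by $G$. Let $E_0\subseteq\Lambda$ be the field
generated by the affine coordinates of the points $\sigma b$, $\sigma\in G$.

\medskip

{\it Choosing the points.} Each $P\in X_b(\Lambda)$ gives a morphism
$$\vec P=(\sigma P)_{\sigma\in G}\colon{\rm Spec}\,\Lambda\to X^r.$$
Since $K$ is countable, the scheme $X^r$ has only countably many points,
closed or not. Hence there is an uncountable set $S\subseteq X_b(\Lambda)$
such that the $\vec P$ with $P\in S$ all have the same image. Let the variety
$Z\subseteq X^r$ be the closure of that image.

Only countably many points of $X(\Lambda)$ are algebraic over a given
countable subfield of $\Lambda$. So we can choose $P_1,P_2,\ldots\in S$ such
that
\begin{equation}\label{indep}
P_i\ \mbox{ is not algebraic over }\ E_0(P_1,\ldots,P_{i-1}).
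\end{equation}
Let $V\subseteq B$ be the closure of the image of $b$. By (\ref{indep}), the
image of $P_1$ in $X$ is not a closed point of the generic fiber of
$X_V\to V$, so it is the generic point of $X_V$. Each $\sigma P_1$ has the
same image as $P_1$. Thus each projection ${\rm pr}_\sigma\colon Z\to X$ has
image $X_V$, and by Lemmas \ref{omega} and \ref{product}(1) the line bundle
$$M=\sum_{\sigma\in G}{\rm pr}_\sigma^*\,\omega$$
is big on $Z$.

\medskip

{\it Choosing $n$.} All the $\vec P$ lie over the same point $(\sigma b)_\sigma$
of $B^r(\Lambda)$. This identifies $E_0$ with the function field of the image
of $Z$ in $B^r$, and so with a subfield of $K(Z)$, independently of $P\in S$.
Fix a transcendence basis $t_1,\ldots,t_a$ of $E_0$ over $K$. Choose an
effective Cartier divisor $D$ on $Z$ so large that:
\begin{enumerate}
\item[(i)] ${\rm div}(t_k)+D$ is effective for every $k$;
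\item[(ii)] each ${\rm pr}_\sigma$ sends the complement of $D$ into smooth
fibers of $f$;
\item[(iii)] if two of the projections $Z\to X$ are different, then the
support of $D$ contains the locus where they agree.
\end{enumerate}
This is possible because (ii) and (iii) only ask the support of $D$ to contain
a proper closed subset of $Z$. Put $c=a+r$, and let $A$ be very ample on $Z$.
As $M$ is big, we can fix $n\geq1$ with
\begin{equation}\label{n}
nM\succeq rcD+A.
\end{equation}

\medskip

{\it The variety $Y$.} Let $W\subseteq Z^n$ be the closure of the image of
$(\vec P_1,\ldots,\vec P_n)$. Its function field is
$$E=K(\sigma P_i:\sigma\in G,\ 1\leq i\leq n)\subseteq\Lambda,$$
which contains $E_0$. The group $G$ preserves $E$, and its action is induced
by automorphisms of $W$ which permute the coordinates. Let $Y$ be a projective
resolution of singularities of $W/G$. Then $K(Y)=E^G\subseteq\Lambda^G$, and
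$\dim Y\geq n$ by (\ref{indep}). It remains to show that $\omega_Y$ is big.

Let $\pi\colon Y'\to Y$ be the normalization of $Y$ in $E$. Because
$W\to W/G$ is finite, there is a birational morphism $Y'\to W$. It gives
morphisms
$$p_i\colon Y'\to Z,\qquad q_{i,\sigma}={\rm pr}_\sigma\circ p_i\colon Y'\to X,$$
and the $p_i$ are surjective. Each $\tau\in G$ induces an automorphism of $Y'$
over $Y$, and composition with it turns $q_{i,\sigma}$ into $q_{i,\tau\sigma}$.

\medskip

{\it The form.} At the generic point of $Y'$, the image of
$q_{i,\sigma}^*\omega$ in $\Omega_{E/E_0}$ is a subspace of dimension at most
one, spanned by the differentials of the coordinates of $\sigma P_i$. Together
these subspaces span $\Omega_{E/E_0}$. By (\ref{indep}) we can pick one
coordinate from each $P_i$ so as to get $n$ elements algebraically independent
over $E_0$. In characteristic zero their differentials are linearly
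independent, so the subspaces with $\sigma=1$ are independent lines.

Extend the pairs $(i,1)$ to a set $T$ of pairs $(i,\sigma)$ whose subspaces
are lines with direct sum $\Omega_{E/E_0}$. Applied to the maps $q_{i,\sigma}$
with $(i,\sigma)\in T$, formula (\ref{theta}) gives a {\it nonzero} rational
section $\theta$. Let $\Delta$ be the Weil divisor ${\rm div}(\theta)$ minus
the ramification divisor of $\pi$. By the Hurwitz formula,
\begin{equation}\label{class}
\Delta\ \sim\ \pi^*\omega_Y-\sum_{(i,\sigma)\in T}q_{i,\sigma}^*\,\omega.
\end{equation}

\begin{lemma}\label{key} For each $i=1,\ldots,n$, the divisor
$\Delta+c\,p_i^*D$ is effective.
\end{lemma}

{\bf Proof:} Let $\Gamma$ be a prime divisor on $Y'$, with valuation $v$ and
ramification index $e\leq r$ over $Y$. Its coefficient in $\Delta$ is
$v(\theta)-e+1$. Let $\mu\geq0$ be its coefficient in $p_i^*D$. By (i) we have
$v(t_k)\geq-\mu$ for all $k$.

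If $\mu\geq1$, then Lemma \ref{local}(1) gives
$$v(\theta)-e+1\ \geq\ -a\mu-r\ \geq\ -c\mu,$$
as required.

If $\mu=0$, then $p_i$ sends the generic point of $\Gamma$ outside $D$. The
map $f\circ q_{j,\sigma}$ is given by $\sigma b$, so it does not depend on
$j$. Hence, by (ii), every $q_{j,\sigma}$ sends the generic point of $\Gamma$
into a smooth fiber, and Lemma \ref{local}(2) gives $v(\theta)\geq0$.

We finish by showing that $e=1$ in this case. Suppose that $\tau\in G$
preserves $\Gamma$ and acts trivially on it. For each $\sigma$, the maps
$q_{i,\sigma}$ and $q_{i,\tau\sigma}$ then agree on $\Gamma$, so
${\rm pr}_\sigma={\rm pr}_{\tau\sigma}$ on all of $Z$, by (iii). Since every
$\vec P_j$ lies on $Z$, we get $\tau\sigma P_j=\sigma P_j$ for all $j$ and
$\sigma$. So $\tau$ acts trivially on $E$. Thus the inertia group of $\Gamma$
in ${\rm Gal}(E/E^G)$ is trivial, and $e=1$. Q.E.D.

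\medskip

{\it Taking the norm.} Let $l_i\geq1$ be the number of pairs in $T$ with first
entry $i$. Adding the $n$ inequalities of Lemma \ref{key} and using
(\ref{class}), we find
$$n\,\pi^*\omega_Y\ \succeq\
n\sum_{(i,\sigma)\in T}q_{i,\sigma}^*\,\omega-c\sum_{i=1}^np_i^*D.$$
For fixed $i$, the maps $q_{i,\sigma}$ differ by automorphisms of $Y'$ over
$Y$. So the class $\pi_*q_{i,\sigma}^*\omega$ does not depend on $\sigma$, and
$r\,\pi_*q_{i,\sigma}^*\omega=\pi_*p_i^*M$. Applying $r\pi_*$ therefore gives
$$rn(\deg\pi)\,\omega_Y\ \succeq\ \pi_*\sum_{i=1}^np_i^*(l_i\,nM-rcD)
\ \succeq\ \pi_*\sum_{i=1}^np_i^*A.$$
The second step holds because (\ref{n}) gives $nM\succeq0$, and hence
$l_i\,nM\succeq nM\succeq rcD+A$.

The map $(p_1,\ldots,p_n)\colon Y'\to Z^n$ is birational onto its image, so
the last class is big by the two parts of Lemma \ref{product}. Hence
$\omega_Y$ is big. This proves Proposition \ref{prop}, and with it Theorem
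\ref{mainth}. Q.E.D.

\end{document}
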